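# Exact entry sets for Demazure tableaux: forbidden chains, prescribed weights, and a complexity trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proctor and Willis characterized the tableaux of a key polynomial by giving a set of allowable values for each box, for two orders of filling the boxes. We determine the smallest possible allowable sets, in closed form, for every order that fills all columns in the same vertical direction. For a large subclass of these orders we compute the smallest sets when the weight of the tableau is also prescribed. Two NP-completeness theorems show that the hypotheses cannot be dropped unless P = NP.

## 1. Introduction

Fix $\pi\in S_n$ and a partition $\lambda$ with at most $n$ rows and column lengths $\zeta_1\ge\dots\ge\zeta_m$. Write $[a,b]=\{a,\dots,b\}$, $[n]=[1,n]$ and $\pi[k]=\{\pi(1),\dots,\pi(k)\}$. We identify a tableau $T$ with its sequence of column sets $C_1,\dots,C_m\subseteq[n]$. The key $Y$ of $\pi$ has columns $Y_c=\pi[\zeta_c]$.

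A semistandard tableau $T$ is a *Demazure tableau* if its right key satisfies $R(T)\le Y$ entrywise. Lascoux and Schützenberger [LS] proved that the weight generating function of these tableaux is the key polynomial $d_\lambda(\pi;x)$.

### Previous results

The main theorem of Proctor and Willis [PW, Theorem 10.1] says that $T$ is a Demazure tableau if and only if each entry lies in a set computed from the boxes filled before it. Their sets $A_\lambda$ apply when the columns are filled from east to west, and their sets $B_\lambda$ when they are filled from west to east. In both cases each column is filled from bottom to top.

For complete tableaux many tests are known. They use scanning [Wi], skyline fillings [Ma], coloured vertex models [BBBG], Deodhar lifts [KRV], and most recently decreasing subwords (Lapointe and Pena [LP]). The lifts proceed one whole column at a time, and they implicitly decide which choices of whole columns can be completed.

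For weights, Fink, Mészáros and St. Dizier [FMS] proved that the support of $d_\lambda(\pi;x)$ is the set of lattice points of a Minkowski sum of matroid polytopes. Adve, Robichaux and Yong [ARY] gave a polynomial-time membership test for these polytopes. These results concern the empty diagram, with no entry prescribed.

We treat partially filled diagrams. To my knowledge the theorems below are new apart from the special cases just described.

### The smallest allowable sets

A *partial tableau* $F$ fills some boxes of $\lambda$ with elements of $[n]$, weakly increasing along rows and strictly increasing down columns, with every entry in row $i$ at least $i$. A *completion* of $F$ is a Demazure tableau extending it. We call $F$ *top-justified* if the filled boxes form a top segment of every column, and define *bottom-justified* similarly.

A *chain* in $F$ is a sequence $\beta_1,\dots,\beta_r$ of filled boxes with strictly increasing entries, each in a column weakly west of its predecessor. Suppose $\beta_r$ is in column $c$ and has $d$ boxes of $\lambda$ below it, filled or not. The chain is *bad* if
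$$r+d>\#\{y\in Y_c:\ y\ge F(\beta_1)\}.$$

**Theorem 1.** A top-justified or bottom-justified partial tableau has a completion if and only if it has no bad chain.

**Corollary 2.** Order the boxes so that every column is filled upwards, or so that every column is filled downwards. The columns may be interleaved arbitrarily. For a filling $F$ of the boxes preceding $\beta$, put
$$X(F,\beta)=\{v:\ \text{placing } v \text{ in }\beta\text{ gives a partial tableau with no bad chain}\}.$$
Then $X(F,\beta)$ is exactly the set of values taken at $\beta$ by the completions of $F$. In particular, a filling of $\lambda$ is a Demazure tableau if and only if every entry lies in its set $X(F,\beta)$.

This is a characterization of the same form as [PW, Theorem 10.1], and it includes both orders used there. No valid system of allowable sets can be smaller, and choosing from these sets never leads to a dead end.

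The gain can be exponential. Take $n=2r\ge4$, two columns of lengths $r+1$ and $r$, $\pi[r]=[r+1,2r]$ and $\pi(r+1)=1$. The sets $A_\lambda$ permit $C_2=[r,2r-1]$, then $2r$ at the bottom of column 1, then any entries $2\le t_2<\dots<t_r\le 2r-1$ in rows $2,\dots,r$. All $\binom{2r-2}{r-1}$ of these fillings fail at the top box. Corollary 2 rejects the entry $2r$ at once, because $r,r+1,\dots,2r$ is a bad chain.

### Windows and weights

A *prescription* gives, for each column, a possibly empty *window* $[a_c,b_c]$ with $1\le a_c\le b_c+1\le n+1$, and a set $F_c\subseteq[n]\setminus[a_c,b_c]$. A *completion* is a Demazure tableau with $C_c\setminus[a_c,b_c]=F_c$ for all $c$.

This covers every partial tableau whose empty boxes are consecutive in each column: the window consists of the values that fit in the gap. Bottom-justified fillings have all $a_c=1$, and top-justified fillings have all $b_c=n$.

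**Theorem 3.**

(a) If $(a_c)$ is weakly increasing, the set of completions is empty or has an entrywise least element. If $(b_c)$ is weakly increasing, it is empty or has an entrywise greatest element. A greedy algorithm finds this element, or reports emptiness, in $O(mn^2)$ steps.

(b) Suppose both sequences are weakly increasing and a completion exists. In $O(mn^2)$ steps one can construct families $\mathcal I_1,\dots,\mathcal I_m$ of intervals in $[n]$ with the following property. A vector $\mu$ is the weight of a completion if and only if
$$(m-\mu_1,\dots,m-\mu_n)=\mathbf 1_{H_1}+\dots+\mathbf 1_{H_m},$$
where each $H_c$ is a system of distinct representatives of $\mathcal I_c$. Hence the weights of the completions are exactly the lattice points of a Minkowski sum of matroid polytopes, and one maximum-flow computation decides whether a given weight occurs.

When nothing is prescribed, (b) recovers the theorem of [FMS] for key polynomials.

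Call a set of boxes *southwest-closed* if with each box it contains all boxes of $\lambda$ weakly south and weakly west of it. Define *northeast-closed* similarly.

**Corollary 4.** Order the boxes so that the filled region is always southwest-closed, as in the order used for $B_\lambda$, or always northeast-closed. Given a partial tableau and a weight $\mu$, the exact set of values taken at the next box by completions of weight $\mu$ is computable in polynomial time.

Consequently the Demazure tableaux of weight $\mu$ can be listed with polynomial delay, and the inequality $[x^\mu]d_\lambda(\pi;x)\ge\kappa$ can be decided in time $\kappa\cdot\mathrm{poly}(m,n)$.

Throughout, running times are measured in $m$ and $n$.

### Sharpness

**Theorem 5.** The following problems are NP-complete. The input includes $\lambda$ and $\pi$.

(a) Does a given partial tableau, with at most one empty box in each column, have a completion?

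(b) Does a given partial tableau, each of whose columns is either top-justified or bottom-justified, have a completion?

(c) Does a given partial tableau, each of whose columns is full or empty, have a completion of a given weight?

By (b), Corollary 2 has no polynomial-time analogue once the two vertical directions are mixed, unless P = NP. Theorems 3 and 5 together give the following classification.

| Hypothesis on $(a_c)$, $(b_c)$ | Completion | Completion of given weight |
|---|---|---|
| both weakly increasing | P | P |
| one weakly increasing | P | NP-complete |
| none | NP-complete | NP-complete |

We do not treat atoms or simultaneous bounds on the left key.

The proofs follow the values *missing* from the columns. Complementing columns to study keys appears in Aval [Av], and the greedy rule in Lemma 7 is the multiline-queue rule of Ferrari and Martin [FM]. Our weak routings are analogous to the perfect tableaux of [ARY], and Lemma 10 uses alternating paths as in König's edge-colouring theorem.

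## 2. Demazure tableaux as routings

For a multiset $P$ put $h_P(q)=\#\{p\in P:p\ge q\}$. For multisets of equal size, write $P\le P'$ if their sorted lists compare entrywise. Equivalently, $h_P\le h_{P'}$. Equivalently, some bijection $P\to P'$ weakly increases every element. Complementation in $[n]$ reverses this order on sets.

Let $S_1,\dots,S_m\subseteq[n]$. Let $k$ be a column length and let $l$ be the first column of length $k$. A *$k$-ladder over $(S_c)$* is a sequence of $k$-subsets of $[n]$
$$D_l\le D_{l+1}\le\dots\le D_m\le\pi[k]\qquad\text{with } S_c\subseteq D_c\text{ for }l\le c\le m.$$

The next lemma restates Willis's scanning theorem [Wi, Theorem 4.5].

**Lemma 6.** Sets $C_c$ with $|C_c|=\zeta_c$ form a Demazure tableau if and only if there is a $k$-ladder over $(C_c)$ for every column length $k$.

*Proof.* A $\zeta_c$-ladder has $C_c=D_c\le D_{c+1}$ and $C_{c+1}\subseteq D_{c+1}$. So the existence of ladders implies semistandardness, which we now assume.

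Scanning computes column $l$ of $R(T)$ as follows, where we advance all scanning paths one column at a time. Put $D_l=C_l$. Given $D_{c-1}=\{d_1>\dots>d_k\}$, consider $t=1,\dots,k$ in turn. If the largest unused entry of $C_c$ exists and is at least $d_t$, use it as $d'_t$. Otherwise put $d'_t=d_t$. Let $D_c=\{d'_1,\dots,d'_k\}$. Willis's theorem says that $D_m$ is column $l$ of $R(T)$.

Applied to the first $c$ columns, the theorem shows that $D_c$ is a column of a key whose last column is $C_c$. Thus $d'_1>\dots>d'_k$ and $C_c\subseteq D_c$. Clearly $D_{c-1}\le D_c$.

Now let $E=\{e_1>\dots>e_k\}$ contain $C_c$ and satisfy $E\ge D_{c-1}$. We show that $e_t\ge d'_t$ by induction on $t$. This is clear if $d'_t=d_t$. Otherwise $d'_t\in E$, and either $t=1$ or $d'_t<d'_{t-1}\le e_{t-1}$, so again $d'_t\le e_t$.

Hence every $k$-ladder dominates $(D_c)$ termwise, and one exists if and only if $D_m\le\pi[k]$. Columns of equal length in a key are equal, so the lemma follows. ∎

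A *site* is a pair $(c,q)\in[m]\times[n]$, consisting of a column and a value. It is a *hole* of $T$ if $q\notin C_c$. We compare sites coordinatewise.

A *job* is a rectangle of sites $J=[s,t]\times[x,y]$. It is *active* in the columns $s,\dots,t$. Its *source* is $(s,y)$ and its *sink* is $(t,x)$. A finite list of jobs is an *ordered system* if any two sources are comparable and any two sinks are comparable.

A *weak routing* assigns to each job a function $z_J:[s,t]\to[x,y]$, so that distinct jobs take distinct values in each column. It is a *routing* if every $z_J$ is weakly decreasing. Its *support* is the set of sites $(c,z_J(c))$.

The rotation $(c,q)\mapsto(m+1-c,n+1-q)$ exchanges sources and sinks. It preserves ordered systems and routings.

Number the jobs $J_1,J_2,\dots$ of an ordered system in weakly increasing order of their sources $(s_j,y_j)$, and fix a set $A$ of sites. The *greedy procedure* treats the columns $c=m,\dots,1$ in turn. The *preference* of an active job is its value in column $c+1$, or $x$ if $c=t$. In order of their numbers, the active jobs each take the least unused value $v$ with $(c,v)\in A$ that is at least their preference.

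**Lemma 7.** Suppose that for every $j$ the jobs $J_1,\dots,J_j$, cut down to the columns $\ge s_j$, have a routing $Z^j$ supported in $A$. Then the greedy procedure yields a routing $Z$ of the whole system. For $c\ge s_j$, the set of values of $J_1,\dots,J_j$ in column $c$ under $Z$ is at most the corresponding set under $Z^j$.

Moreover, the set taken in a column depends only on $A$ and the multiset of preferences.

*Proof.* Consider one column. Suppose some jobs, with multiset of preferences $P$, choose first, and $H\ge P$ is a set of available values. Match these jobs to $H$, each weakly above its preference.

The first job is matched to some $h$, so it chooses some $v\le h$. Rematch it to $v$. If another job was matched to $v$, rematch that job to $h$. Continuing in this way shows that all these jobs succeed and take a set $\le H$. The set taken is therefore the least available set $\ge P$. This proves the last assertion.

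Now use downward induction on $c$, and let $s_j\le c$. By induction, the multiset of preferences of the active jobs among $J_1,\dots,J_j$ is at most the corresponding multiset for $Z^j$. The latter is at most the set of values of $Z^j$ in column $c$. These jobs choose first, so they succeed and satisfy the stated bound. Taking $j$ maximal covers all active jobs.

Finally, every value of $Z^j$ is at most $y_j$, since $y_1\le\dots\le y_j$. So $J_j$ never exceeds $y_j$ under $Z$. ∎

In particular, if some routing is supported in $A$, the greedy routing is *lowest*: in every column its set of values is at most that of any routing supported in $A$. By rotation there is also a *highest* routing. It is computed from west to east, with each job taking the greatest available value not exceeding its previous value, or not exceeding $y$ in its first column.

Let $\mathcal J_\pi$ be the ordered system consisting of the jobs
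$$[\lambda_p+1,m]\times[\pi(p),n]\qquad(p\in[n],\ \lambda_p<m).$$
The job indexed by $p$ is active in column $c$ exactly when $p>\zeta_c$.

**Proposition 8.**

(a) The supports of the routings of $\mathcal J_\pi$ are exactly the sets of holes of Demazure tableaux.

(b) If there is a $k$-ladder $(D^k_c)$ over $(S_c)$ for every column length $k$, then some Demazure tableau satisfies $S_c\subseteq C_c$ and $C_c\ge D_c^{\zeta_c}$ for all $c$.

*Proof.* Given a routing, let $C_c$ be the complement of its values in column $c$. For a column length $k$, the complements of the values of the jobs $p>k$ form a $k$-ladder over $(C_c)$. By Lemma 6, $(C_c)$ is a Demazure tableau.

For (b), let $A=\{(c,q):q\notin S_c\}$. Among the jobs $p>k$, give the one with the $i$-th smallest $\pi(p)$ the $i$-th smallest element of $[n]\setminus D^k_c$. This routes these jobs within $A$ on the columns of length at most $k$.

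If $k=\zeta_{s_j}$, then $J_1,\dots,J_j$ are among these jobs, so Lemma 7 applies. It gives a routing supported in $A$ whose set of values in column $c$ is at most $[n]\setminus D_c^{\zeta_c}$. Taking complements proves (b).

The remaining inclusion in (a) is this construction with $S_c=C_c$. The routing then uses all the holes, by counting. ∎

## 3. Proof of Theorem 1

**Necessity.** Let $T$ be a completion, and take a chain of length $r$ ending in column $c$. Extend it in $T$ by the $d$ boxes below its last box.

The sets $D_c\le\dots\le D_m\le Y_c$ from a $\zeta_c$-ladder are the columns of a rectangular semistandard tableau. Each entry of the extended chain occurs in the corresponding column of this rectangle. A larger entry lying weakly west must lie strictly lower, so the chain meets $r+d$ different rows. Each of these rows ends in an entry of $Y_c$ that is at least $F(\beta_1)$. So the chain is not bad.

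**Construction of ladders.** Suppose $F$ has no bad chain, and let $S_c$ be its set of entries in column $c$. Fix a column length $k$. Put $g_{m+1}=h_{\pi[k]}$. For columns $c$ with $\zeta_c\le k$ and for $v\in[n+1]$, put
$$g_c(v)=\min_{1\le u\le v}\bigl(g_{c+1}(u)-|S_c\cap[u,v-1]|\bigr).$$
Unwinding the recursion gives
$$g_c(v)=\min\bigl(h_{\pi[k]}(q)-r\bigr).\tag{1}$$
The minimum is over $q\le v$ and over chains of length $r\ge0$ that lie in columns $\ge c$ and have entries in $[q,v-1]$. Since $Y_{c'}\subseteq\pi[k]$ for $c'\ge c$ and no chain is bad, (1) gives $g_c\ge0$.

We also have $g_c(1)=k$, $g_c\le g_{c+1}$, and
$$g_c(v+1)=\min\bigl(g_{c+1}(v+1),\ g_c(v)-\mathbf 1_{S_c}(v)\bigr).$$
By downward induction on $c$, it follows that $g_c(n+1)=0$ and that $g_c(v)-g_c(v+1)$ is $0$ or $1$, and is $1$ for $v\in S_c$. So $g_c=h_{D_c^k}$ for a $k$-set $D^k_c\supseteq S_c$, and these sets form a $k$-ladder.

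Proposition 8(b) now gives a Demazure tableau $(C_c)$ with $S_c\subseteq C_c$ and $C_c\ge D_c^{\zeta_c}$. It remains to get the entries of $S_c$ into the correct boxes.

**Top-justified case.** Suppose $S_c\neq\emptyset$. Let $\beta$ be the lowest filled box of column $c$, let $f$ be its entry, and put $k=\zeta_c$ and $d=k-|S_c|$. We claim that $g_c(f+1)\ge d$.

Consider a term of (1) with $v=f+1$ and $q\le f$. Delete from its chain the box with entry $f$, if there is one, and append $\beta$. The new chain is at least as long and is not bad. Hence $h_{\pi[k]}(q)-r\ge d$. For $q=f+1$, the one-box chain $\beta$ gives $h_{\pi[k]}(f+1)\ge h_{\pi[k]}(f)-1\ge d$. This proves the claim.

So $C_c$ contains $S_c$ and at least $d$ entries greater than $f$. Thus $S_c$ occupies its top boxes, and $(C_c)$ completes $F$.

**Bottom-justified case.** Fill each empty box in row $i$ with the nearest entry of $F$ to its west, or with $i$ if there is none. The result $T_0$ has weakly increasing rows.

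Its columns are strictly increasing. Indeed, an entry of $T_0$ in row $i$ is either $i$ or comes from a filled box weakly to its west. In the second case the box below that one, if it exists, is also filled and holds a larger entry. So $T_0$ is semistandard.

Let $A=\{(c,q):q\notin S_c\}$. We have shown that $\mathcal J_\pi$ has a routing supported in $A$. Let $T$ be the Demazure tableau given by the highest one. In its computation, the preferences in column $c$ are the values in column $c-1$ together with $\zeta_{c-1}-\zeta_c$ copies of $n$, where $\zeta_0=n$. By the last assertion of Lemma 7, rotated, the same support is obtained if $\pi$ is replaced by the longest permutation.

For that permutation every semistandard tableau is a Demazure tableau, and the holes of $T_0$ lie in $A$. Hence $T\le T_0$. If $S_c\ne\emptyset$, column $c$ of $T$ therefore has at most $|S_c|$ entries $\ge\min S_c$. It contains $S_c$, so $S_c$ occupies its bottom boxes. Thus $T$ completes $F$. ∎

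Corollary 2 follows because every initial segment of the given order is justified.

## 4. Proof of Theorem 3

A site $(c,q)$ is a *corner* of an ordered system $\mathcal J$ if no job contains any other site $(c',q')$ with $c'\le c$ and $q'\ge q$. Let $K$ be the set of jobs containing the corner. They all have source $(c,q)$. If $K\neq\emptyset$, choose $J^*\in K$ with greatest sink. Define two new systems.

- $\mathcal J^0$: move the source of every job in $K$ to $(c,q-1)$.
- $\mathcal J^1$: move the source of $J^*$ to $(c+1,q)$, deleting $J^*$ if $c$ was its last column. Move the sources of the other jobs in $K$ to $(c,q-1)$.

Declare a system *void*, with no routings, if some range of values becomes empty. Declare $\mathcal J^1$ void also if $K=\emptyset$.

**Lemma 9.** The systems $\mathcal J^0$ and $\mathcal J^1$ are ordered or void. The supports of routings of $\mathcal J$ that avoid $(c,q)$ are exactly the supports for $\mathcal J^0$. Those that contain $(c,q)$ are exactly the supports for $\mathcal J^1$ with $(c,q)$ added.

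*Proof.* The source of a job outside $K$ is comparable with $(c,q)$. By the corner condition it is at most $(c,q-1)$ or at least $(c+1,q)$. No sink moves. So the new systems are ordered.

The assertion about $\mathcal J^0$ follows because each $z_J$ is weakly decreasing. For the same reason, routings of $\mathcal J^1$ correspond to routings of $\mathcal J$ in which $J^*$ uses the corner.

Suppose instead that another job $J\in K$ uses it. The sinks satisfy $(t,x)\le(t^*,x^*)$. In the columns $c,\dots,t$, give $J^*$ the larger and $J$ the smaller of their two values. Both functions remain weakly decreasing and within their ranges. The support is unchanged, and now $J^*$ uses the corner. ∎

**Proof of Theorem 3(a).** Suppose $(b_c)$ is weakly increasing. Start with $\mathcal J_\pi$ and visit the sites $(c,q)$ with $q>b_c$, column by column from the west, in decreasing order of $q$. When a site is visited, all other sites $(c',q')$ with $c'\le c$ and $q'\ge q$ have already been removed from every job. So it is a corner. Pass to $\mathcal J^0$ if $q\in F_c$, and to $\mathcal J^1$ otherwise.

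If a void system appears, there is no completion. Otherwise we obtain an ordered system $\mathcal J'$ containing no site above a window. By Proposition 8 and Lemma 9, completions correspond to the supports of those routings of $\mathcal J'$ that use exactly the prescribed holes below the windows.

Let $A=\{(c,q):q\notin F_c\}$. In each column, the lowest routing of $\mathcal J'$ supported in $A$ has at least as many values below $a_c$ as any other routing supported in $A$. So if any such routing uses all the prescribed holes below the windows, the lowest one does. It then gives the greatest completion. If the greedy procedure does not produce a routing with this property, there is no completion.

Each site takes $O(n)$ steps, and the greedy procedure takes $O(n^2)$ steps per column. When $(a_c)$ is weakly increasing, the rotated argument removes the sites below the windows and uses the highest routing. ∎

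Part (b) rests on the following straightening lemma. The *content* of a weak routing records how many times each value is used.

**Lemma 10.** For every weak routing of an ordered system there is a routing with the same content.

*Proof.* We use induction on the total area of the jobs. Let $c$ be the first column in which a job is active, and let $q$ be the largest upper bound $y$ of a job active there. Then $(c,q)$ is a corner. Every job starting after column $c$ has $y\ge q$, because the sources are comparable. Define $K$ and $J^*$ as above.

*Step 1: we may assume that either $(c,q)$ is used or no job of $K$ takes the value $q$.*

Suppose $(c,q)$ is unused and $J_1\in K$ takes the value $v_0=q$ in a column $d>c$. Given $J_i$, put $v_i=z_{J_i}(c)$. If some job active in both $c$ and $d$ takes the value $v_i$ in column $d$, call it $J_{i+1}$. Values within a column are distinct and $v_0$ is unused in column $c$, so no job repeats. The process therefore stops at some $v_r$, and $v_1,\dots,v_r<q$.

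If $v_r$ is unused in column $d$, exchange the values of $J_i$ in columns $c$ and $d$, for each $i\le r$. This gives a weak routing with the same content that uses $(c,q)$.

Otherwise $v_r$ is taken in column $d$ by a job $J'$ that starts after column $c$. Its range contains $q$, since $x'\le v_r<q\le y'$. In column $d$ alone, give $J_i$ the value $v_i$ for each $i\le r$, and give $J'$ the value $q$. The support is unchanged, and the jobs of $K$ take the value $q$ fewer times. Repeating this completes Step 1.

*Step 2: the induction.* If no job of $K$ takes the value $q$, we have a weak routing of $\mathcal J^0$.

Otherwise $(c,q)$ is used. In every column where a job $J\in K\setminus\{J^*\}$ takes the value $q$, exchange its value with that of $J^*$. This is allowed: $J^*$ is active there because $t^*\ge t$, and its value is at least $x^*\ge x$. After removing $(c,q)$ we have a weak routing of $\mathcal J^1$.

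In either case the total area has decreased. The induction hypothesis and Lemma 9 finish the proof. ∎

**Proof of Theorem 3(b).** Remove the sites above the windows as in (a), and then remove the sites below them by the rotated procedure. We obtain an ordered system $\mathcal J''$ lying inside the windows. The supports of its routings are exactly the sets of holes that completions have inside the windows.

Let $\mathcal I_c$ consist of the ranges $[x,y]$ of the jobs of $\mathcal J''$ active in column $c$, together with a singleton for each prescribed hole in that column. A weak routing amounts to an independent choice of distinct representatives for each $\mathcal I_c$. A tableau of weight $\mu$ has $m-\mu_q$ holes of value $q$. So Lemma 10 gives the stated criterion.

The possible sets $H_c$ are the bases of a transversal matroid, and their complements are the bases of its dual. Every lattice point of a Minkowski sum of matroid base polytopes is a sum of bases [Sch, Corollary 46.2c]. This gives the statement about polytopes.

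Finally, form a flow network in which each interval $I\in\mathcal I_c$ supplies one unit, which it may send to any site $(c,q)$ with $q\in I$. Each site passes at most one unit to a node $q$, whose demand is $m-\mu_q$. By integrality of flows, the criterion holds if and only if all supplies and demands can be met exactly. ∎

**Proof of Corollary 4.** For a southwest-closed region take $a_c=1$. Take $b_c=0$ for a full column, $b_c=n$ for an empty column, and otherwise one less than the smallest filled entry. The western neighbour of a filled box is filled with a weakly smaller entry, and full columns precede all others. So $(b_c)$ is weakly increasing.

For a northeast-closed region take $b_c=n$. Take $a_c=n+1$ for a full column, $a_c=1$ for an empty column, and otherwise one more than the largest filled entry. This sequence is weakly increasing by the same reasoning.

Now apply Theorem 3 to each of the $n$ candidate values for the next box. A depth-first search through the accepted values has depth at most $mn$ and no dead ends, so it has polynomial delay. To test the coefficient, stop after $\kappa$ tableaux. ∎

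## 5. Proof of Theorem 5

All three problems are in NP, since scanning verifies a completion in polynomial time. We reduce from a sorting problem.

### 5.1. Sorting with switches

The letter $k$ denotes the transposition of positions $k$ and $k+1$. A *network* on $N$ positions is a sequence of gates, each either a letter $k$ or a *switch* $(k\mid k+1)$. It *sorts* an arrangement $\tau$ of the tokens $1,\dots,N$ if one can reach the increasing arrangement by applying, at each gate in turn, at most one of the transpositions it offers.

**Lemma 11.** Deciding whether a given network sorts a given arrangement is NP-hard.

*Proof.* Once a letter is chosen at each switch, we may assume that every letter acts as a *comparator*, swapping its two tokens exactly when they are out of order.

To see this, fix $q$ and let $f(k)$ count the tokens $\ge q$ in the first $k$ positions. The letter $k$ changes only $f(k)$. Always $f(k)\ge\max(f(k-1),f(k+1)-1)$, with equality after a comparator at $k$. By induction, comparators minimize all these counts simultaneously. So they sort whenever any use of the chosen letters does.

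*A gadget.* Take five adjacent tokens of types $HHMLL$, where each $L$ is smaller than $M$ and each $H$ is larger. The two $H$'s and the two $L$'s may be in either order. Numbering these positions $1,\dots,5$, apply
$$3,\ 2,\ 1,\ 3,\ 4,\ (2\mid3),\ (2\mid3),\ 1,\ 4,\ 2,\ 3.$$
The first five letters produce $LHMLH$. Choosing the same letter at both switches offers nothing beyond choosing different letters, so there are two cases.

- The choice $2,3$ gives $LMLHH$. Then $1$ does nothing, and $4$ compares the two $H$'s.
- The choice $3,2$ gives $LLHMH$. Then $1$ compares the two $L$'s, and $4$ does nothing.

In both cases the last two letters give $LLMHH$, and no other comparison involves two tokens of the same type. So the gadget moves the types past each other and compares exactly one of the two pairs, at our choice.

*The arrangement.* Take a formula in conjunctive normal form. By adding clauses $x\vee\neg x$, we may assume that every literal occurs.

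At the right end of $\tau$ put one *pair* of tokens for each variable, followed by one pair for each clause. Each pair consists of two consecutive values in decreasing order. The pairs increase from left to right.

To their left put one *group* of larger tokens for each literal, with the groups increasing from left to right. If the literal occurs in $t$ clauses, its group is a *block* of $t+1$ consecutive values in the relative order $t+1,1,2,\dots,t$, followed by $t+1$ smaller *middle tokens* in increasing order.

*The network.* Move the groups across all the pairs, one at a time, starting with the rightmost. For each group do the following.

1. Move its middle tokens right, keeping their order, until one stands immediately left of its variable's pair and one stands immediately left of each of its clauses' pairs.
2. Move the block right across the pairs and these middle tokens. At the variable's pair, use the gadget on positions $1,2$ of the block. After the block has crossed that pair, apply the letters $2,\dots,t$ within the block. At the $j$-th of its clauses, use the gadget on positions $j,j+1$ of the block.
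3. Move the middle tokens right across the remaining pairs, keeping their order.

At each gadget, block tokens to the right of the two chosen positions cross beforehand, and those to the left cross afterwards. Each ordinary crossing swaps a larger token with a smaller one, at positions independent of all choices. So these steps define a network of polynomial size. Its output is sorted if and only if every block and every pair is internally sorted.

*Correctness.* Call a literal *true* if its first gadget compares the tokens of its block. In that case the letters $2,\dots,t$ finish sorting the block, and all its later gadgets can serve its clauses. If the literal is not true, those letters do nothing, and the block needs all $t$ later gadgets for itself.

A variable's pair is sorted if and only if its two literals are not both true. A clause's pair is sorted if and only if some gadget serves it. So the network sorts $\tau$ if and only if the formula is satisfiable. ∎

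### 5.2. Encoding a network in a tableau

Take a network with $G\ge1$ gates on $N$ positions, and an arrangement $\tau$. Put $\ell=(N+3)G$ and $n=\ell+N$. Define
$$\pi(i)=N+i\quad(i\le\ell),\qquad \pi(n+1-c)=\tau(c)\quad(c\le N).$$
For $c\le N$, let column $c$ be $[n]\setminus[\ell+1,\ell+c]$. All later columns will have length $\ell$, and the last will be $[N+1,n]$.

The system $\mathcal J_\pi$ then has $N$ jobs. The job starting in column $c$ has lower bound $\tau(c)$, which we use as its label. In a routing on the holes it must take the value $\ell+c$ in columns $c,\dots,N$. So in column $N$ the labels, read in increasing order of value, spell $\tau$.

The last column has holes $[N]$. So all lower bounds are respected exactly when the labels end in increasing order.

Encode a column $t_1<\dots<t_\ell$ by the weakly increasing vector $u_i=t_i-i\in[0,N]$. Column $N$ is $(0,\dots,0)$ and the last column is $(N,\dots,N)$. The $k$-th smallest hole is
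$$\eta_k=k+\#\{i:u_i<k\}.$$
For consecutive columns $u\le u'$ we have $\eta'_k\le\eta_k$, so the jobs can always keep their order. Also, $\eta'_{k+1}\le\eta_k$ holds if and only if some $i$ has $u_i\le k-1$ and $u'_i\ge k+1$. This has two consequences.

- If every coordinate grows by at most one, the jobs must keep their order.
- If one coordinate jumps from $k-1$ to $k+1$ and the others grow by at most one, the only other possibility is to apply the transposition $k$.

To move *slowly* between two comparable vectors means to list columns that raise one coordinate by one at each step, staying weakly increasing. This is always possible by raising later coordinates first, and it does not permute the jobs.

We raise the coordinates from $0$ to $N$, working from the last coordinates to the first. Each gate in turn receives three consecutive coordinates, after which $N$ further coordinates are raised slowly. We display only the three coordinates of the current gate. Those before them equal $0$ and those after them equal $N$. They start at $(0,0,0)$ and end at $(N,N,N)$, and all unspecified movement is slow.

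For a letter $k$, include the consecutive columns $(0,k-1,N)$ and $(0,k+1,N)$. These offer the transposition $k$. The three parts of the theorem differ only in how a switch $(k\mid k+1)$ is encoded.

**(a)** Include the consecutive columns
$$(k-1,k-1,k+1),\qquad(k,*,k+1),\qquad(k,k+2,k+2),$$
where $*$ is an empty box. Semistandardness allows exactly $*\in\{k,k+1\}$. The value $k+1$ offers the transposition $k$, and the value $k$ offers the transposition $k+1$.

**(b)** Replace the middle column in (a) by two copies. In the first keep only the entries above $*$, and in the second keep only the entries below $*$. The neighbouring columns force the copies to be $(k,v,k+1)$ and $(k,w,k+1)$ with $k\le v\le w\le k+1$. The cases $v=w$ behave as in (a), and the case $v<w$ offers no transposition.

**(c)** Put an empty column between $(0,k-1,N)$ and $(0,k+2,N)$. Later put another empty column between $(k+1,N,N)$ and $(k+2,N,N)$. The neighbours of each empty column determine it except for one box. If $i$ is the row of the middle coordinate, the two undetermined entries lie in
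$$[i+k-1,\ i+k+2]\qquad\text{and}\qquad\{i+k,\ i+k+1\},$$
respectively.

Let $\mu$ be the weight obtained when, for every switch, these entries are $i+k$ and $i+k+1$. The displayed ranges lie in $[i,i+N]$, and the rows $i$ of different gates differ by at least $N+3$. So the ranges of different switches are disjoint.

The weight is therefore $\mu$ exactly when, for every switch, the two entries are $i+k$ and $i+k+1$ in either order. The first empty column is then $(0,k,N)$ or $(0,k+1,N)$, offering the transposition $k+1$ or $k$ respectively. The second offers none.

In each part, Proposition 8(a) shows that a completion, of weight $\mu$ in (c), exists if and only if the network sorts $\tau$. The constructions have polynomial size, so Lemma 11 proves Theorem 5. ∎
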